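# Dynamic Programming in Probability Spaces for Finite Noisy Fleets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite fleets of agents that move under independent noise and are coupled by a cost on their distribution. We prove that optimal control in the probability space approximates the optimal cost of such a fleet, uniformly in the number of agents $M$ and in the state space. For an optimal transport terminal cost, the error is at most the price that one agent pays to track a copy of itself whose noise is biased by one nat. This gives dimension-free bounds for Lipschitz, linear-quadratic, and stochastic shortest path problems. On finite spaces, a polynomial-time policy attains the bound, and improving it beyond a constant factor is NP-hard. Assigning targets by optimal transport with the single-agent cost-to-go is worse by a factor of order $\sqrt{\log M}$. For general convex fleet costs, including time-varying references, noise adds only logarithmically many nats to the gap that is already present without noise.

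## 1. Introduction

A fleet of identical agents is often controlled through its distribution. Actual fleets, however, are finite, and their agents are noisy. We begin with three instances.

**Example 1.1 (Robots that slip).** On a graph, $M$ robots must occupy $M$ prescribed vertices, one each. A move may end at the wrong neighbor, and every slip can change which robot should go where.

**Example 1.2 (Formation of linear systems).** Each of $M$ agents obeys $x_{k+1}=Ax_k+Bu_k+Ew_k$ with Gaussian noise. The fleet pays its input energy and the squared Wasserstein distance from its final configuration to $M$ target points.

**Example 1.3 (Tracking).** A noisy fleet follows reference measures $\rho_0,\dots,\rho_N$ and pays an optimal transport discrepancy at every stage.

Without noise, Terpin, Lanzetti, and Dörfler [21] show that such problems separate. One computes the cost-to-go of a single agent and then uses it as the cost of an optimal transport problem. They also show that this recipe fails under noise [21, §5.3], and they leave the noisy case open.

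With noise, the problem in the probability space is still convex, but it gives each target the right mass only on average. If $M$ agents execute its solution independently and each target needs one agent, a fraction close to $1/e$ of the targets can remain empty. This can happen however small the noise is, because the solution may randomize. The law of large numbers helps only when there are many agents per target, and the deterministic principle needs no such condition. We therefore ask for a separation principle that holds for every $M$, on every state space, with an error that vanishes with the noise.

### 1.1. Contributions

We prove such a principle (Theorem 4.1). Let $J_M$ be the optimal cost per agent of the finite fleet, and let $J$ be the value in the probability space. For formation problems we obtain:

- $J\le J_M\le J+\sqrt{2v}$, where $v$ is a sub-Gaussian variance proxy for the noise of one agent;
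- $\sqrt J\le\sqrt{J_M}\le\sqrt J+\sqrt2\,\gamma$ for linear-quadratic problems, where $\gamma$ is the $H_\infty$ gain of one agent;
- $J\le J_M\le J+\Delta\sqrt{J/2}$ for stochastic shortest paths, where $\Delta$ is the cost of repairing one slip.

The first bound is tight within a factor of two. On finite spaces it is attained in polynomial time, and approximating $J_M$ within a small multiple of $\sqrt v$ is NP-hard. We also determine the worst-case loss of the recipe of [21] under noise. It is $\sqrt{2v\log M}$, with an asymptotically sharp constant.

For arbitrary convex fleet costs, we show that the gap $J_M-J$ exceeds its worst value over deterministic systems by a term of the same kind. The proof uses a sampling lemma that also gives an elementary proof of van der Waerden's permanent bound, with a worse constant.

### 1.2. Previous work

The closest work after [21] is that of Pezzetti et al. [19]. For noisy agents and a terminal transport cost, they bound the fleet's cost-to-go from above by an optimal transport problem built on the target-conditioned cost-to-go, and they derive learning algorithms from this bound. Proposition 4.5 and Counterexample 5.3 identify its worst-case error.

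Finite fleets have mostly been compared with their mean-field limit as $M\to\infty$. For weakly coupled Markov decision processes, the gap is $O(M^{-1/2})$ or better for a fixed finite model [5, 23]. For Wasserstein-Lipschitz costs in dimension $d$, the rates deteriorate with $d$ [8, 16]. These results are not designed for the regime of one agent per target. An exact solution is known for diffusions with quadratic input cost whose noise enters through the input channel. The value is then the logarithm of a sum over assignments [22], and the large-$M$ behavior of such sums is studied in [10]. We need no such structure.

Several ideas in our proofs are borrowed. The sequential coupling is due to Marton [15] and Talagrand [20]. Real agents also follow simulated ones in [13]. Charging $\log l$ nats for selecting the $l$th of a list of samples comes from [11], and the double sampling argument is that of [12]. The sharp constant rests on [4, 9] and on a concavity argument from [1].

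### 1.3. Organization

Section 2 collects the tools, and Section 3 formulates the problem. Section 4 states and discusses the results. Section 5 gives examples and counterexamples, Section 6 contains the proofs, and Section 7 concludes.

### 1.4. Notation

Spaces are Polish, and maps and kernels are Borel. We write $\mathcal P(X)$ for the probability measures on $X$ and $e_r$ for the standard basis vectors. Logarithms are natural, and $0\cdot\infty=0$. For a matrix $P$, the $i$th row is $P_i$, and $\langle P,C\rangle=\sum_{i,r}P_{ir}C_{ir}$.

## 2. Transport, Entropy, and Discrete Convexity

### 2.1. Transport and entropy

For $c:X\times Y\to[0,\infty]$, the optimal transport discrepancy $\mathcal K[c](\mu,\nu)$ is the infimum of $\int c$ over the couplings of $\mu$ and $\nu$. The relative entropy is $\mathrm{KL}(q\|p)=\int\log(dq/dp)\,dq$ if $q\ll p$, and $+\infty$ otherwise. We use its chain rule and two inequalities.

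- *Pinsker.* The total variation distance $\mathcal K[1_{x\ne y}](p,q)$ is at most $\sqrt{\mathrm{KL}(q\|p)/2}$.
- *Talagrand* [20]. If $p$ is a standard Gaussian measure, then $\mathcal K[|x-y|^2](p,q)\le2\,\mathrm{KL}(q\|p)$.

If $p$ is the image of a Gaussian measure under a map, any $q\ll p$ lifts to the Gaussian space with the same relative entropy, by composing its density with the map. We apply Talagrand's inequality in this form.

### 2.2. Discrete convexity

Let $R$ be a finite set and $\Sigma=\{n\in\mathbb R^R_{\ge0}:\sum_rn_r=M\}$. Let $\varphi$ be a function from the integer points of $\Sigma$ to $[0,\infty]$ that is finite somewhere. It is *M-convex* [17] if, whenever $\varphi(a),\varphi(b)<\infty$ and $a_r>b_r$, some $s$ with $a_s<b_s$ satisfies
$$\varphi(a-e_r+e_s)+\varphi(b+e_r-e_s)\le\varphi(a)+\varphi(b).$$
We also call the convex envelope of such a $\varphi$ M-convex. Examples are the indicator of one integer point, separable convex congestion costs, and matroid constraints. The letter in the name is unrelated to the fleet size.

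**Theorem 2.1 (Brändén–Huh, Gurvits).** *Let $\varphi$ be M-convex and $F(z)=\sum_ne^{-\varphi(n)}\prod_rz_r^{n_r}/n_r!$. Then $\log F$ is concave on $\mathbb R^R_{\ge0}$. For every nonnegative $M\times R$ matrix $A$, the coefficient of $y_1\cdots y_M$ in $F(A^\top y)$ is at least*
$$\frac{M!}{M^M}\,\inf_{y>0}\frac{F(A^\top y)}{y_1\cdots y_M}.$$

Indeed, $F$ and $F(A^\top y)$ are Lorentzian, hence strongly log-concave [4, Theorems 3.14, 2.10, and 2.30], and the coefficient bound for such polynomials is proved in [9]. The case $F=\prod_rz_r$ is van der Waerden's bound.

## 3. Problem Statement

Fix a horizon $N$, state spaces $X_k$, input spaces $U_k$, and initial states $x_0^1,\dots,x_0^M$ with empirical measure $\mu_0$. An agent in state $x$ that applies $u$ at stage $k$ moves to a state with law $p_k(x,u)$. At the end, it receives a label $r$ from a finite set $R$. A label is a target or a reference trajectory. The path $\omega=(x_0,u_0,\dots,x_N,r)$ costs
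$$c(\omega)=g_N(x_N,r)+\sum_{k<N}g_k(x_k,u_k,r),\qquad g_k\ge0,$$
where infinite values are allowed. The agents are coupled by a convex function $\Phi:\Sigma\to[0,\infty]$ of the label counts $n(\mathbf r)=\sum_ie_{r^i}$.

**Problem 3.1 (Finite fleet).** A policy chooses all inputs from everything observed so far, possibly at random, and it chooses the labels after observing the final states. Given the inputs, the agents move independently. Find
$$J_M=\inf_{\text{policies}}\frac1M\,\mathbb E\Big[\sum_ic(\omega^i)+\Phi(n(\mathbf r))\Big].$$

**Problem 3.2 (Probability space).** A law of $\omega$ is *admissible* if $x_{k+1}$ has conditional law $p_k(x_k,u_k)$ given $(x_0,u_0,\dots,x_k,u_k)$, for every $k$. Find
$$J=\inf\Big\{\mathbb E\,c(\omega)+\tfrac1M\Phi(M\rho)\Big\}$$
over admissible laws with $x_0\sim\mu_0$, where $\rho$ is the law of $r$.

### 3.1. Fleet costs

*Formation.* Suppose that the stage costs do not depend on $r$. Fix $\rho$ with $M\rho$ integral, and let $\Phi$ be zero at $M\rho$ and infinite elsewhere. This $\Phi$ is M-convex. By Birkhoff's theorem, the best labeling costs the transport discrepancy from the final configuration to $\rho$. Passing to marginals and Markov policies gives
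$$J=\inf\ \mathcal K[g_N](\mu_N,\rho)+\sum_{k<N}\int g_k\,d\lambda_k,\tag{3.1}$$
where $\lambda_k\in\mathcal P(X_k\times U_k)$ has first marginal $\mu_k$, and $\mu_{k+1}=\int p_k\,d\lambda_k$.

*Tracking.* Let $R=R_0\times\dots\times R_N$. Suppose that $g_k$ depends on $r$ only through $r_k$, and that changing $r_k$ changes $g_k$ by at most $B$. For references with $M\rho_k$ integral, take
$$\Phi(n)=\frac B2\sum_k\|n^{(k)}-M\rho_k\|_1,$$
where $n^{(k)}$ is the $k$th marginal of $n$. This penalty is exact, since misplaced mass can be relabeled at cost $B$ per unit. Thus $J$ is (3.1) with $\rho=\rho_N$ and stage costs $\mathcal K[g_k](\lambda_k,\rho_k)$. This is the noisy version of [21, Problem 3.2].

We say that $\Phi$ has *rank at most $m$* if $\Phi(n)$ depends only on $Ln$ for some linear map $L:\mathbb R^R\to\mathbb R^m$. One can always take $m=|R|$. For tracking, one can take $m=\sum_k|R_k|$.

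### 3.2. The gap without noise

For $a\in[0,\infty]^{M\times R}$, define
$$I(a)=\min_{\mathbf r\in R^M}\sum_ia_{ir^i}+\Phi(n(\mathbf r)),\qquad \bar I(a)=\inf_P\ \langle P,a\rangle+\Phi\Big(\sum_iP_i\Big),$$
where $P$ ranges over row-stochastic matrices. Let $G\in[0,\infty]$ be the least number such that $I(a)\le\bar I(a)+MG$ for all $a$.

Let $j_0(x,r)$ be the optimal expected cost of one agent that starts at $x$ with the fixed label $r$. For deterministic dynamics, $MJ_M=I(a)$ and $MJ=\bar I(a)$ with $a_{ir}=j_0(x_0^i,r)$, as in [21]. Every matrix $a$ arises in this way. So $G$ is the worst gap $J_M-J$ over deterministic systems.

If changing one row of $P$ changes $\Phi$ by at most $\Lambda$, the Shapley–Folkman argument [2] gives $G\le\Lambda m/M$. Indeed, with $L\sum_iP_i$ fixed, a basic minimizer of $\langle P,a\rangle$ has at most $m$ fractional rows, and each can be rounded to the cheapest label in its support.

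### 3.3. Auxiliary problem: tracking in the ground space

Our only assumption concerns a single agent. A real agent at $x$ follows a virtual one at $y$, whose transition law is biased from $p_k(y,u)$ to $q$.

**Assumption 3.3.** There are a number $\beta>0$, costs $\hat g_k\ge0$, lower semicontinuous functions $D_k:X_k\times X_k\to[0,\infty]$ with $D_0(x,x)=0$, and tracking inputs $\tau=\tau_k(x,y,u)\in U_k$ such that, for all $x,y,u,r,q$,
$$g_k(x,\tau,r)+\mathcal K[D_{k+1}]\big(p_k(x,\tau),q\big)\le\hat g_k(y,u,r)+D_k(x,y)+\beta\,\mathrm{KL}\big(q\,\|\,p_k(y,u)\big),\tag{3.2}$$
$$g_N(x,r)\le\hat g_N(y,r)+D_N(x,y).\tag{3.3}$$

This is a dissipation inequality with storage $D_k$, in which $\beta$ is the price of one nat of bias. We write $\hat c$ and $\hat J$ for $c$ and $J$ computed with the costs $\hat g_k$.

## 4. Main Result

### 4.1. A separation principle for finite fleets

**Informal Statement.** *The following strategy is nearly optimal for every fleet size.*

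1. *Solve the problem in the probability space. This gives each agent a random path and a random label.*
2. *Reweight the joint law of the labels so that they fit together, and simulate a virtual fleet with the resulting law.*
3. *Couple each virtual transition to the real one by optimal transport, and let each real agent track its virtual copy.*

*For formations, the second step costs at most one nat per agent.*

### 4.2. A rigorous statement

Take a feasible law for Problem 3.2 whose cost $\hat V$, computed with $\hat g_k$, is finite. Let $\mathbb P_i$ be this law conditioned on $x_0=x_0^i$. Set
$$P_{ir}=\mathbb P_i(\text{the label is }r),\qquad C_{ir}=\mathbb E_i[\hat c\mid\text{the label is }r],$$
with $C_{ir}=0$ if $P_{ir}=0$. Define a Gibbs law on labelings and a law on paths of the fleet:
$$\pi(\mathbf r)=\frac1Z\,e^{-\Phi(n(\mathbf r))/\beta}\prod_iP_{ir^i}\,e^{-C_{ir^i}/\beta},\qquad\mathbb Q=\sum_{\mathbf r}\pi(\mathbf r)\bigotimes_i\mathbb P_i(\,\cdot\mid r^i).\tag{4.1}$$

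**Theorem 4.1 (Separation for finite noisy fleets).** *Let Assumption 3.3 hold, and let $\Phi$ have rank at most $m$.*

*(i) With $\kappa=11+2\log(2+m/M)$,*
$$J\le J_M\le\hat J+G+\beta\kappa.\tag{4.2}$$

*(ii) If $\Phi$ is M-convex, in particular for formations, then $G=0$, and (4.2) holds with*
$$\kappa=\min\Big\{1,\ \frac1M\log\binom{M+|R|-1}{M}\Big\}.$$

*(iii) If $G<\infty$, the policy that tracks a virtual fleet with law $\mathbb Q$, as constructed in Lemma 6.1, costs at most $\hat V+G+\beta\kappa$.*

Below, $\kappa$ is the constant in (ii) if $\Phi$ is M-convex and the constant in (i) otherwise. We give three cases in which Assumption 3.3 can be verified.

**Corollary 4.2 (Sub-Gaussian noise).** *Let the $D_k$ be lower semicontinuous pseudometrics, possibly with infinite values. Suppose that (3.3) holds with $\hat g_N=g_N$, and that (3.2) holds with $\hat g_k=g_k$ for the single choice $q=p_k(y,u)$. Suppose also that, whenever the relative entropy is finite,*
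$$\mathcal K[D_{k+1}]\big(p_k(y,u),q\big)\le\sqrt{2v_k\,\mathrm{KL}(q\|p_k(y,u))}.$$
*Then, with $v=\sum_kv_k$,*
$$J\le J_M\le J+G+\sqrt{2\kappa v}.$$

By Pinsker's inequality, one can take $v_k=\delta_k^2/4$ if the outcomes of each input have $D_{k+1}$-diameter at most $\delta_k$. Gaussian noise is treated in Example 5.1.

**Corollary 4.3 (Linear-quadratic formations).** *Consider a formation problem with $x_{k+1}=A_kx_k+B_ku_k+E_kw_k$, where the $w_k$ are independent standard Gaussian vectors. Let $g_k=|S_kx|^2+|u|^2$ and $g_N=|S_Nx-r|^2$. Suppose that some feedback $u_k=K_kx_k$ achieves, from $x_0=0$ and for all deterministic $w$,*
$$\sum_{k\le N}|S_kx_k|^2+\sum_{k<N}|u_k|^2\le\gamma^2\sum_{k<N}|w_k|^2.$$
*Then $\sqrt J\le\sqrt{J_M}\le\sqrt J+\gamma\sqrt{2\kappa}$.*

The third case has an infinite horizon. Let the state and input spaces be finite and the dynamics time-invariant. One input waits at no cost, and all others cost at least $1$. Suppose that the minimal expected cost $j(x,y)$ of driving one agent from $x$ to $y$ is always finite. Let $\Delta$ be the largest value of $j(y,y')$ over two possible outcomes $y,y'$ of the same state and input.

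Here $J_M$ is the minimal expected cost per agent of reaching a formation $\rho$ on a set $R$ of states, in almost surely finite time. Likewise, $J$ is the minimal expected cost of one agent that starts from $\mu_0$ and stops with law $\rho$.

**Corollary 4.4 (Stochastic shortest paths).** *In this setting, $J\le J_M\le J+\Delta\sqrt{\kappa J/2}$.*

The same method evaluates the recipe of [21], which assigns the targets by optimal transport with cost $j_0$. The first inequality below is the upper bound of [19].

**Proposition 4.5 (Assignment by the cost-to-go).** *For formation problems under Assumption 3.3,*
$$J_M\le\mathcal K[j_0](\mu_0,\rho)\le\hat J+\beta\log|R|.$$
*In the setting of Corollary 4.2, $\mathcal K[j_0](\mu_0,\rho)\le J+\sqrt{2v\log|R|}$.*

### Discussion

**Why one nat?** Suppose that $|R|=M$ and that each target needs one agent. Then $P$ is doubly stochastic. Independent agents fill all targets with probability $\operatorname{per}P$, which is at least $e^{-M}$ by van der Waerden's bound. Conditioning on this event therefore costs at most one nat per agent. The policy draws the labels last. Drawing them first would commit each agent to a target and cost up to $\log M$ nats, as in Proposition 4.5.

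**The deterministic case.** Without noise, Assumption 3.3 holds for every $\beta>0$, with $\hat g_k=g_k$, $\tau=u$, and $D_k=\infty\cdot1_{x\ne y}$. For formations, letting $\beta\to0$ gives $J_M=J=\mathcal K[j_0](\mu_0,\rho)$, which is the finite-fleet form of [21, Corollary 4.2].

**Time-varying references.** For tracking, $G\le(N+1)Bm/M$. If every reference has at most $M$ atoms, then $\kappa=O(\log(N+1))$. When the references have about as many atoms as there are agents, $G$ need not be small (Counterexample 5.4). In that regime, the theorem shows only that noise adds little to an obstruction that is already present without it.

### Computational aspects

On finite spaces, (3.1) is a linear program whose size does not grow with $M$. Online, the policy needs ratios of permanents.

**Proposition 4.6 (Complexity).** *Consider formation problems on finite spaces in the setting of Corollary 4.2. The data, including $D_k$, $\tau_k$, and $v$, are rational, and all costs and all $D_k$ are bounded by $B$.*

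*(i) For every $\delta>0$, a randomized algorithm runs a policy of cost at most $J+\sqrt{2v}+\delta$, in time polynomial in the size of the data, $M$, and $B/\delta$.*

*(ii) For some absolute constant $c_0>0$, approximating $J_M$ within $c_0\sqrt v$ is NP-hard, even if $N=1$.*

The algorithm relies on the permanent approximation of [14], so its polynomial has high degree. We do not claim an efficient implementation for general $\Phi$.

## 5. Examples and Pitfalls

### 5.1. The size of the gap

**Example 5.1 (No dependence on the dimension).** Let $x_{k+1}=f_k(x_k,u_k)+\sigma w_k$ in $\mathbb R^d$, with standard Gaussian $w_k$. Suppose that $f_k$, $g_k$, and $g_N$ are Lipschitz in $x$, with constants $a$, $b$, and $1$. Corollary 4.2 applies with $\tau=u$ and $D_k=L_k|x-y|$, where $L_N=1$ and $L_k=b+aL_{k+1}$. By Talagrand's inequality, $v=\sigma^2\sum_{k=1}^NL_k^2$, whatever $d$ is.

Similarly, consider the sampled integrator $x_{k+1}=x_k+\sqrt h\,(u_k+\sigma w_k)$ with costs $|u|^2$ and $|x_N-r|^2$. Corollary 4.3 applies with $K_k=0$ and $\gamma^2=\sigma^2Nh$. The bound depends only on the physical duration $Nh$, whereas the total variance of the noise is $\sigma^2Nhd$.

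**Example 5.2 (The bound is tight).** Let $N=1$ and $|R|=M$, with $\rho$ uniform. Every agent lands uniformly on $R$, and $g_1(x,r)=1_{x\ne r}$. Then $J=0$, while $J_M=(1-1/M)^M\to1/e$ is the expected fraction of empty targets. Here $v=1/4$, so Corollary 4.2 gives $J_M\le1/\sqrt2$, which is less than twice the limit.

### 5.2. What cannot be improved

**Counterexample 5.3 (The cost-to-go is not enough).** Let $N=1$, $X_1=\mathbb R^M$, and $R=\{1,\dots,M\}$, with $\rho$ uniform. All agents start at the same state, and
$$g_1(x,r)=(b-x_r)_+,\qquad b=\sqrt{2\log M}.$$
Let $w$ be a standard Gaussian vector. The first input costs $1$ and leads to $x=w$. The second is free and leads to $x=(w_1,\dots,w_1)$. Corollary 4.2 applies with the sup norm and $v=1$.

For each fixed target, the two inputs give the same law of the terminal cost. The recipe of [21] therefore selects the second. It then pays at least $b$, however the final targets are reassigned.

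With the first input and the label $\arg\max_rw_r$, we get $J\le1+\mathbb E(b-\max_rw_r)_+=o(b)$. Hence $J_M\le J+\sqrt2=o(b)$. The recipe loses $(1-o(1))\sqrt{2v\log M}$, so Proposition 4.5 is asymptotically sharp.

**Counterexample 5.4 (Three references).** Each of two agents picks a word $b\in\{000,011,101,110\}$ and keeps it. At stages $k=1,2,3$, it pays $|b_k-r_k|$, and each reference is uniform on $\{0,1\}$. The uniform law on the four words gives $J=0$. Two agents could pay zero only with complementary words, and no such pair is available. So $J_2>J$ even without noise, and the term $G$ cannot be dropped.

## 6. Proofs

The first lemma turns relative entropy into cost. The next three bound the normalizing constant $Z$ in (4.1).

**Lemma 6.1 (Tracking a virtual fleet).** *Let Assumption 3.3 hold. Let $\mathbb P=\bigotimes_i\mathbb P_i$, where $\mathbb P_i$ is admissible and starts at $x_0^i$, and let $\mathrm{KL}(\mathbb Q\|\mathbb P)<\infty$. There is a policy whose labels have the same law as under $\mathbb Q$ and for which*
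$$\mathbb E\sum_ic(\omega^i)\le\mathbb E_{\mathbb Q}\sum_i\hat c(\omega^i)+\beta\,\mathrm{KL}(\mathbb Q\|\mathbb P).$$

*Proof.* The controller generates virtual states $y_k^i$, inputs $u_k^i$, and labels $r^i$, starting from $y_0^i=x_0^i$. It generates the inputs of stage $0$, then $y_1^1,\dots,y_1^M$, then the inputs of stage $1$, and so on. The labels come last.

Virtual inputs and labels are drawn from their conditional law under $\mathbb Q$, given the earlier virtual variables. Real agent $i$ applies $a_k^i=\tau_k(x_k^i,y_k^i,u_k^i)$ and receives the label $r^i$ at the end.

After observing the real states at stage $k+1$, the controller treats $i=1,\dots,M$ in turn. Let $q_k^i$ be the conditional law of $y_{k+1}^i$ under $\mathbb Q$, given the earlier virtual variables. The controller takes an optimal coupling for
$$\mathcal K[D_{k+1}]\big(p_k(x_k^i,a_k^i),q_k^i\big)$$
and draws $y_{k+1}^i$ from its conditional law given the first coordinate $x_{k+1}^i$. The set of couplings is compact and $D_{k+1}$ is lower semicontinuous, so these choices can be made Borel by [6] and [3, Proposition 7.27].

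Condition on everything up to the inputs of stage $k$, and on the pairs $(x_{k+1}^l,y_{k+1}^l)$ with $l<i$. The agents move independently, so $x_{k+1}^i$ still has law $p_k(x_k^i,a_k^i)$. Hence $(x_{k+1}^i,y_{k+1}^i)$ is distributed according to the chosen coupling. In particular, $y_{k+1}^i$ has conditional law $q_k^i$, and the virtual fleet has law $\mathbb Q$.

Inequality (3.2) holds for every label, so it holds for $r^i$. Taking expectations gives
$$\mathbb E\big[g_k(x_k^i,a_k^i,r^i)+D_{k+1}(x_{k+1}^i,y_{k+1}^i)\big]\le\mathbb E\big[\hat g_k(y_k^i,u_k^i,r^i)+D_k(x_k^i,y_k^i)+\beta\,\mathrm{KL}(q_k^i\|p_k(y_k^i,u_k^i))\big].$$
Chain these inequalities, starting from $D_0(x_0^i,y_0^i)=0$ and ending with (3.3), and sum over $i$. Under $\mathbb P$, the conditional law of $y_{k+1}^i$ given the earlier virtual variables is $p_k(y_k^i,u_k^i)$. By the chain rule, the expected relative entropies sum to at most $\mathrm{KL}(\mathbb Q\|\mathbb P)$. ∎

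Next, we show that linear statistics can be matched exactly by reweighting early samples. The bound does not depend on $|R|$ or on the smallest entry of $P$.

**Lemma 6.2 (Early samples suffice).** *Let $P$ be a row-stochastic $M\times R$ matrix, and let $\xi_i:R\to\mathbb R^{m'}$. Draw independent samples $r_{i1},r_{i2},\ldots\sim P_i$ for every $i$. For $P_{ir}>0$, let $l(i,r)$ be the first index at which $r$ appears in the $i$th list. Let $S$ be the minimum of $\sum P'_{ir}\log l(i,r)$ over row-stochastic $P'$ that vanish where $P$ does and satisfy*
$$\sum_{i,r}P'_{ir}\,\xi_i(r)=\sum_{i,r}P_{ir}\,\xi_i(r).$$
*Then $\mathbb ES\le M\big(\log\lceil1+m'/M\rceil+5\big)$.*

*Proof.* Subtracting constants, we may assume that each $\xi_i$ has mean zero under $P_i$. Almost surely, the linear program defining $S$ has finite costs, and it is feasible. By duality, there are $s\in\mathbb R^M$ and $\theta\in\mathbb R^{m'}$ such that $Y(i,r)=s_i+\theta\cdot\xi_i(r)$ satisfies
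$$Y(i,r)\le\log l(i,r)\ \text{ whenever }P_{ir}>0,\qquad S=\sum_is_i=\sum_{i,r}P_{ir}Y(i,r).\tag{6.1}$$

Let $\mathcal H$ be the family of all sets $\{(i,r):s_i'+\theta'\cdot\xi_i(r)>0\}$. These are the positivity sets of a space of functions of dimension at most $d=M+m'$. So $\mathcal H$ has Vapnik–Chervonenkis dimension at most $d$.

Write $P(H)=\sum_{(i,r)\in H}P_{ir}$. Let $\Lambda_t$ be the largest value of $P(H)$ over the sets $H\in\mathcal H$ that contain no pair $(i,r_{il})$ with $l\le t$. We claim that, for integers $t\ge d/M$,
$$\mathbb E\Lambda_t\le\frac dt\log_2\frac{2eMt}d.\tag{6.2}$$

To see this, draw a second, independent sample of $t$ labels per agent. Let $T$ be the largest number of its draws that lie in a set of $\mathcal H$ missed by the first sample. A fixed $H$ contains $tP(H)$ of the new draws in expectation, so $t\,\mathbb E\Lambda_t\le\mathbb ET$.

Now swap corresponding draws of the two samples independently with probability $1/2$. This preserves the joint law. By Sauer's lemma, $\mathcal H$ cuts out at most $(2eMt/d)^d$ subsets of the $2Mt$ draws. A subset of size $z$ falls entirely into the second sample with probability at most $2^{-z}$. Thus $\mathbb E2^T\le(2eMt/d)^d$, and Jensen's inequality gives (6.2).

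By (6.1), the set $\{Y>\log t\}$ belongs to $\mathcal H$ and is missed by the first $t$ samples. Put $t_0=\lceil d/M\rceil$ and $t_j=2^jt_0$. Then
$$Y\le\log t_0+\log2\sum_{j\ge0}1\{Y>\log t_j\},\qquad\text{so}\qquad S\le M\log t_0+\log2\sum_{j\ge0}\Lambda_{t_j}.$$
The function $x\mapsto\log(2ex)/x$ decreases on $[1,\infty)$, and $Mt_j/d\ge2^j$. Hence (6.2) yields
$$\mathbb ES\le M\log t_0+M\sum_{j\ge0}2^{-j}\log(2^{j+1}e)=M(\log t_0+2+4\log2).$$
Finally, $2+4\log 2<5$. ∎

In the next two lemmas, $P$ is row-stochastic, $C$ is nonnegative and finite, and $\bar n=\sum_iP_i$ satisfies $\Phi(\bar n)<\infty$. The constant $Z$ is as in (4.1).

**Lemma 6.3 (Convex fleet costs).** *With $\kappa$ as in Theorem 4.1(i),*
$$-\beta\log Z\le\langle P,C\rangle+\Phi(\bar n)+M(G+\beta\kappa).$$

*Proof.* Draw the lists of Lemma 6.2, and let $w_l=1/(l(l+1))$, so that $\sum_lw_l=1$. For each fixed index vector $\mathbf l$, the labeling $\mathbf r_{\mathbf l}=(r_{il_i})_i$ has law $\bigotimes_iP_i$. Therefore
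$$Z=\mathbb E\sum_{\mathbf l}\Big(\prod_iw_{l_i}\Big)\exp\Big(-\frac1\beta\Big[\sum_iC_{i,r_{il_i}}+\Phi(n(\mathbf r_{\mathbf l}))\Big]\Big).$$
Set $a_{ir}=C_{ir}-\beta\log w_{l(i,r)}$, with $a_{ir}=\infty$ if $P_{ir}=0$. The sum over $\mathbf l$ is at least $e^{-I(a)/\beta}$. By Jensen's inequality and the definition of $G$,
$$-\beta\log Z\le\mathbb EI(a)\le\mathbb E\bar I(a)+MG.$$

Apply Lemma 6.2 with $\xi_i(r)=(Le_r,C_{ir})\in\mathbb R^{m+1}$. The minimizer $P'$ satisfies $\Phi(\sum_iP_i')=\Phi(\bar n)$ and $\langle P',C\rangle=\langle P,C\rangle$. Since $-\log w_l\le2\log l+\log2$, we obtain
$$\bar I(a)\le\langle P,C\rangle+\Phi(\bar n)+\beta(2S+M\log2).$$
As $\lceil1+(m+1)/M\rceil\le2+m/M$, the claim follows. ∎

For a doubly stochastic $P$, Birkhoff's theorem gives $G=0$ for the formation cost. Taking $C=0$, we get $\operatorname{per}P\ge e^{-14M}$. The next lemma recovers the sharp constant.

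**Lemma 6.4 (M-convex fleet costs).** *If $\Phi$ is M-convex, then, with $\kappa$ as in Theorem 4.1(ii),*
$$-\beta\log Z\le\langle P,C\rangle+\Phi(\bar n)+M\beta\kappa.$$

*Proof.* Let $\Phi$ be the convex envelope of the M-convex function $\varphi$. Apply Theorem 2.1 to $\varphi/\beta$ and $A_{ir}=P_{ir}e^{-C_{ir}/\beta}$. The coefficient of $y_1\cdots y_M$ in $F(A^\top y)$ is
$$\sum_{\mathbf r}e^{-\varphi(n(\mathbf r))/\beta}\prod_iA_{ir^i},$$
which is at most $Z$ because $\Phi\le\varphi$.

Choose a random integer vector $\nu\in\Sigma$ with $\mathbb E\nu=\bar n$ and $\mathbb E\varphi(\nu)=\Phi(\bar n)$. Discard the labels with $\bar n_r=0$, for which $\nu_r=0$ and the column of $A$ vanishes. Fix $y>0$ and let $z=A^\top y$. The random vector $(z_r\nu_r/\bar n_r)_r$ has mean $z$. We use the concavity of $\log F$ and then keep only the monomial indexed by $\nu$:
$$\log F(z)\ge-\frac{\Phi(\bar n)}\beta+\sum_r\bar n_r\log\frac{z_r}{\bar n_r}+\mathbb E\log\prod_r\frac{\nu_r^{\nu_r}}{\nu_r!}.$$
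By the concavity of the logarithm,
$$\sum_r\bar n_r\log\frac{z_r}{\bar n_r}\ge\sum_{i,r}P_{ir}\Big(\log y_i-\frac{C_{ir}}\beta\Big)=\sum_i\log y_i-\frac{\langle P,C\rangle}\beta.$$
Theorem 2.1 now gives
$$\log Z\ge-\frac{\langle P,C\rangle+\Phi(\bar n)}\beta+\mathbb E\log\Big(\frac{M!}{M^M}\prod_r\frac{\nu_r^{\nu_r}}{\nu_r!}\Big).$$

The expression in parentheses is at least $M!/M^M\ge e^{-M}$. It is also the probability that a multinomial vector with $M$ trials and mean $\nu$ equals $\nu$. This is the most likely of the $\binom{M+|R|-1}{M}$ possible values [7, §11.1], so the expression is at least the reciprocal of that number. ∎

*Proof of Theorem 4.1.* Take any policy for Problem 3.1 and choose an agent uniformly at random. Its path has an admissible law, and its label has law $\mathbb En(\mathbf r)/M$. By the convexity of $\Phi$, this law costs no more than the policy. Hence $J\le J_M$.

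For the upper bound, take $P$ and $C$ as in Section 4.2. Then $\langle P,C\rangle+\Phi(\bar n)=M\hat V$. If $G<\infty$, Lemma 6.3 shows that $Z>0$. The density of $\mathbb Q$ with respect to $\mathbb P$ depends only on the labels, and (4.1) gives
$$\mathbb E_{\mathbb Q}\Big[\sum_i\hat c(\omega^i)+\Phi(n(\mathbf r))\Big]+\beta\,\mathrm{KL}(\mathbb Q\|\mathbb P)=-\beta\log Z.$$
So the policy of Lemma 6.1 costs at most $-(\beta/M)\log Z$ per agent. Lemma 6.3 bounds this by $\hat V+G+\beta\kappa$, and Lemma 6.4 gives the bound without $G$ when $\Phi$ is M-convex. This proves (iii). Taking the infimum over $\hat V$ proves (4.2).

It remains to show that $G=0$ in (ii). Take any $a$ and $P$ with $\langle P,a\rangle+\Phi(\bar n)<\infty$, and set $C=a$ on the support of $P$. For every $\beta>0$, we have $Z\le e^{-I(a)/\beta}$. Lemma 6.4 then gives $I(a)\le\langle P,a\rangle+\Phi(\bar n)+M\beta$. Let $\beta\to0$. ∎

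*Proof of Corollary 4.2.* By gluing, $\mathcal K[D_{k+1}]$ satisfies the triangle inequality. Moreover, $\sqrt{2v_kt}\le v_k/(2\beta)+\beta t$. So Assumption 3.3 holds for every $\beta>0$, with $\hat g_k=g_k+v_k/(2\beta)$ for $k<N$. Then $\hat J=J+v/(2\beta)$. Minimize (4.2) over $\beta$. ∎

*Proof of Corollary 4.3.* Start the deterministic closed loop from $x_k=e$. Let $V_k(e)$ be the supremum over $w$ of its remaining cost, with target $0$, minus $\gamma^2\sum_{l\ge k}|w_l|^2$. Each $V_k$ is nonnegative and lower semicontinuous. Also $V_0(0)=0$, $V_N(e)=|S_Ne|^2$, and
$$|S_ke|^2+|K_ke|^2+V_{k+1}\big((A_k+B_kK_k)e+E_kw\big)\le V_k(e)+\gamma^2|w|^2.$$

Take $\tau=u+K_k(x-y)$. If $q$ has finite relative entropy, Talagrand's inequality couples the real noise $w$ with a noise $\tilde w$ that generates $q$, so that $\mathbb E|w-\tilde w|^2\le2\,\mathrm{KL}(q\|p_k(y,u))$. The next states differ by $(A_k+B_kK_k)(x-y)+E_k(w-\tilde w)$.

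For $\eta>0$, use $|a+b|^2\le(1+\eta)|a|^2+(1+1/\eta)|b|^2$. This verifies Assumption 3.3 with
$$\hat g_k=(1+\eta)g_k,\qquad D_k(x,y)=(1+1/\eta)V_k(x-y),\qquad\beta=2(1+1/\eta)\gamma^2,$$
where we may assume $\gamma>0$. Hence $J_M\le(1+\eta)J+2(1+1/\eta)\gamma^2\kappa$. Minimize over $\eta$. ∎

*Proof of Corollary 4.4.* The lower bound follows as in Theorem 4.1. For the upper bound, we may assume $\Delta>0$, and we define an auxiliary formation problem with horizon $N$. Its input $(z,u)$ means “drive to $z$, then apply $u$”. From $x$, this input costs $j(x,z)+g(z,u)$ and has kernel $p(z,u)$. The terminal cost is $j(x,r)$. Since waiting is free, every fleet policy for this problem can be executed in the original one at the same expected cost.

The function $j$ satisfies the triangle inequality. For $q\ll p(z,u)$, Pinsker's inequality gives
$$\mathcal K[j]\big(p(z,u),q\big)\le\Delta\sqrt{\mathrm{KL}(q\|p(z,u))/2}\le\frac{\Delta^2}{8\beta}+\beta\,\mathrm{KL}(q\|p(z,u)).$$
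The left side vanishes for the waiting input, and all other inputs cost at least $1$. So Assumption 3.3 holds with $D_k=j$, with $\tau$ equal to the virtual input, and with $\hat g_k=(1+\Delta^2/(8\beta))g_k$ for the auxiliary costs $g_k$.

Take a single-agent policy of cost $V$ that stops with law $\rho$. Run it for $N$ steps, and use its eventual stopping state as the label. The expected terminal cost tends to zero as $N\to\infty$, by bounded convergence. Theorem 4.1(ii) therefore gives
$$J_M\le\Big(1+\frac{\Delta^2}{8\beta}\Big)V+\beta\kappa.$$
Minimize over $V$ and $\beta$. ∎

*Proof of Proposition 4.5.* For the first inequality, choose an optimal assignment for $\mathcal K[j_0](\mu_0,\rho)$, which exists by Birkhoff's theorem. Let each agent head for its own target with a nearly optimal policy.

For the second, take $P$ and $C$ as in Section 4.2. Apply Lemma 6.1 to agent $i$ alone, with $\mathbb Q=\mathbb P_i(\,\cdot\mid r)$. This gives
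$$j_0(x_0^i,r)\le C_{ir}+\beta\log(1/P_{ir}).$$
Average with the weights $P_{ir}/M$, which couple $\mu_0$ and $\rho$. Each row of $P$ has entropy at most $\log|R|$, so $\mathcal K[j_0](\mu_0,\rho)\le\hat V+\beta\log|R|$. The last claim follows as in Corollary 4.2. ∎

*Proof of Proposition 4.6.* (i) Solve the linear program (3.1) to obtain an optimal Markov policy. Choose $\beta=\max\{\sqrt{v/2},\delta/2\}$. By Theorem 4.1(iii), the exact policy costs at most $J+\sqrt{2v}+\delta/2$. The constant $v/(2\beta)$ in $\hat c$ does not affect $\pi$, so we may take $C_{ir}\le(N+1)B$.

Given a partial virtual history, let $h_{ir}$ be the conditional probability of the label $r$ under $\mathbb P_i$. Backward recursion computes $h$ and $C$. By (4.1), the $\mathbb Q$-probability of the history is proportional to its $\mathbb P$-probability times the permanent of the matrix $(h_{ir}e^{-C_{ir}/\beta})$, in which column $r$ is repeated $M\rho_r$ times.

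Generating the virtual inputs one at a time, we thus need $2MN$ conditional laws, each given by polynomially many permanents. Permanents of nonnegative matrices have a fully polynomial randomized approximation scheme [14]. So we can compute each conditional law with expected total variation error at most $\varepsilon$. The couplings are linear programs, and we choose the final labels by an optimal assignment.

The law of the virtual history is then within $2MN\varepsilon$ of its law under $\mathbb Q$, and each transport value changes by at most $B\varepsilon$ in expectation. Chaining as in Lemma 6.1 bounds the cost per agent, up to $NB\varepsilon$, by the expectation of a function of the virtual history. This function is the average of the virtual stage costs and of the terms $\mathcal K[D_{k+1}](p_k(y_k^i,u_k^i),q_k^i)$, plus the optimal virtual assignment cost. It is at most $(2N+1)B$, and its expectation under $\mathbb Q$ obeys the bound for the exact policy. The extra cost is thus $O(MN^2B\varepsilon)$, which is at most $\delta/2$ for an inverse-polynomial $\varepsilon$.

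(ii) We use the following result [18]. For some $\varepsilon_0>0$, it is NP-hard to distinguish instances of three-dimensional matching on three sets of size $n$ that have a perfect matching from those whose matchings all have size at most $(1-\varepsilon_0)n$.

Let the targets be the $2n$ elements of the second and third sets. Each element of the first set is an agent. It selects a triple that contains it, and it lands on one of the two other elements with probability $1/2$ each. Its terminal cost is $1_{x\ne r}$. Add $n$ agents whose terminal cost is always zero. Corollary 4.2 applies with $D_k=1_{x\ne y}$ and $v=1/4$.

If $d_r$ selected triples contain the target $r$, the expected total cost is
$$\sum_r\Big(\frac{d_r}2-1+2^{-d_r}\Big)\ge\frac14\sum_r(d_r-1)_+.$$
A perfect matching gives zero. Deleting at most $\sum_r(d_r-1)_+$ of the selected triples always leaves a matching. In the second case, therefore, $J_M\ge\varepsilon_0/8$. Take $c_0=\varepsilon_0/10$. ∎

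## 7. Conclusions

The separation between single-agent control and fleet-level allocation survives noise for every fleet size. For formations, the loss is at most the price of one nat per agent. This is optimal in the worst case up to a constant factor, both relative to the problem in the probability space and, unless P = NP, among efficient approximations. For general convex fleet costs, the loss beyond the deterministic gap is logarithmic in the number of statistics per agent.

We do not know whether this logarithm is needed. It also remains to find a fast policy with the same guarantee, and to treat noise that is common to all agents.
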